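\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}

\title[Curve semistable Higgs bundles]
{A Simply Connected Counterexample to the Curve Semistability Conjecture for Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a rank five Higgs bundle on a simply connected smooth projective surface which is semistable on every curve, has trivial determinant, and has positive second Chern number. Hence the Bruzzo--Gra\~na Otero conjecture fails for every projective fundamental group, in every dimension at least two. We also prove a sharp substitute for the conjecture. The normalized Chern polynomials of a curve semistable Higgs bundle vanish in all degrees above the generic rank of the trace-free Higgs field $T_X\to\End(E)$, and above the numerical dimension of $K_X$ when $K_X$ is pseudoeffective. On any product of $k$ curves of genus at least two, no nonzero polynomial of degree $k$ vanishes for all such bundles.
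\end{abstract}

\maketitle

\section{Introduction}

Let $\EE=(E,\theta)$ be a Higgs bundle of rank $r$ on a smooth complex projective variety $X$. For a morphism $f:C\to X$ from a smooth projective curve, $f^*\EE$ denotes $f^*E$ with the $K_C$-valued Higgs field obtained from $\theta$ through $df$. We call $\EE$ \emph{curve semistable} if all these pullbacks are semistable. Bruzzo and Gra\~na Otero \cite{BGO11} conjectured the equivalence of the following properties:
\begin{enumerate}
\item $\EE$ is semistable for a polarization, and $\Delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2$ is zero in $H^4(X,\QQ)$.
\item $\EE$ is curve semistable.
\end{enumerate}
It is known that (1) implies (2), and that the two are equivalent when $\theta=0$ \cite{BHR06,BGO11}. The conjecture holds in rank two \cite{BGHR23} and for nilpotent Higgs fields in rank three \cite{BGO26}. It holds in all ranks on several classes of simply connected varieties: rationally connected varieties \cite{BLG16}, K3 surfaces \cite{BLLG19} and simply connected Calabi--Yau varieties \cite{BC23}.

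Huang \cite{Hua26} disproved the conjecture with a rank four Higgs bundle on the symmetric square of a plane quintic. That surface has fundamental group $\mathbb Z^{12}$, and its holomorphic one forms enter the proof. Our main result shows that the conjecture fails even when the fundamental group is trivial.

\begin{thm}\label{thm:main}
There is a simply connected smooth projective surface $X$ carrying a Higgs bundle $\EE=(E,\theta)$ of rank five such that:
\begin{itemize}
\item[(1)] $\EE$ is curve semistable;
\item[(2)] $\det(E)\cong\OO_X$ and $\int_Xc_2(E)>0$.
\end{itemize}
\end{thm}

It follows that every smooth projective variety of dimension at least two has a finite cover with the same fundamental group on which the conjecture fails (Corollary~\ref{cor:groups}).

Simpson's form of the conjecture \cite[Conjecture~9.5]{Sim11} concerns all Chern classes, and our second result shows how much of it is true. For a weighted homogeneous polynomial $P\in\QQ[c_2,c_3,\dots]$ of degree $k$, let $P(E)\in H^{2k}(X,\QQ)$ be its value on the Chern classes of the formal twist $E\otimes(\det E)^{-1/r}$. Thus $P=c_2$ gives $\Delta(E)$. Let $\rho(\EE)$ be the generic rank of the trace-free part of $\theta$, regarded as a morphism $T_X\to\End(E)$, and let $\kappa_\sigma$ denote Nakayama's numerical dimension.

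\begin{thm}\label{thm:chern}
Let $P\in\QQ[c_2,c_3,\dots]$ be nonzero and weighted homogeneous of degree $k\geq2$.
\begin{itemize}
\item[(1)] Let $\EE$ be a curve semistable Higgs bundle of rank $r$ on a smooth projective variety $X$. Then $P(E)=0$ if $k>\rho(\EE)$, and in particular if $k>r^2/4$. The same holds if $K_X$ is pseudoeffective and $k>\kappa_\sigma(K_X)$.
\item[(2)] Every product of $k$ curves of genus at least two carries a curve semistable Higgs bundle with trivial determinant and $P(E)\neq0$.
\end{itemize}
\end{thm}

In part~(2) one has $\rho(\EE)=\kappa_\sigma(K_X)=k$, so the bounds in terms of $\rho$ and $\kappa_\sigma$ are optimal for every $P$. Part~(1) contains the rank two theorem of \cite{BGHR23}.

We outline the proof of Theorem~\ref{thm:main}. A surface $Z$ mapping to a linear system of degree five on a curve $\Sigma$ of genus two carries a tautological bundle of rank five. A one form on $\Sigma$ acts on it as a Higgs field with poles along the discriminant. We weaken the gluing of the five sheets by a rational weight along each component of the discriminant, and this removes the poles on a ramified cover of $Z$. Two constraints then compete. Semistability along the discriminant is obtained from one exact linear equation in the weights for each component, while simple connectedness of the cover is obtained from weights with coprime denominators. We meet both by making $Z$ contain suitably many copies of two auxiliary curves.

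\begin{rem}
Tautological bundles and the use of a simple Jacobian come from \cite{Hua26}. Coprime multiplicities were used by Campana \cite{Cam05} to obtain simply connected surfaces with a fibration of general type; see also \cite{BdO11} for symmetric differentials on simply connected surfaces. Our weights at triple points are modeled on the residues of Dunkl connections \cite{CHL05}. The proof of Theorem~\ref{thm:chern}(1) combines the negativity of kernels of Higgs fields, familiar from Hodge theory \cite{Zuo00}, with Bogomolov's lemma, which is applied to the conjecture in \cite{BGO26}.

We do not decide whether Theorem~\ref{thm:main} holds in rank three or four, and we do not claim that the bound $r^2/4$ is optimal.
\end{rem}

Section~\ref{sec:construction} constructs $X$ and $\EE$. Section~\ref{sec:curves} computes the degrees of the invariant subbundles on curves, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:chern}, which is independent of the others, proves Theorem~\ref{thm:chern}.

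\section{The construction}\label{sec:construction}

We use the following Lefschetz theorem \cite[Part~II, Sections~1.2 and~5.1]{GM88}: a general hyperplane section of a smooth connected locally closed subvariety of $\PP^N$ of dimension at least three is connected and has the same fundamental group.

\subsection{The base surface}

Fix a curve $\Sigma$ of genus two with simple Jacobian, a nonzero form $\alpha\in H^0(K_\Sigma)$, a line bundle $L$ of degree one, and a general line bundle $H$ of degree five. Let $M=|H|\cong\PP^3$, and let $B\subset M$ be the surface of nonreduced divisors. Since $H$ is general, the divisors in $M$ of the form $4x+y$ or $3x+2y$ form a finite set $\Xi$. Those of the form $3x+y+z$ or $2x+2y+z$ form a set of dimension at most one.

The surface $R=\{(x,D)\in\Sigma\times M\mid D\geq2x\}$ is a $\PP^1$-bundle over $\Sigma$, and $R\to B$ is finite and birational. Thus $B$ is irreducible, and $\deg B=12$ by the Hurwitz formula. On $R$, the hyperplane class $h$ and the class $\eta$ of a fiber satisfy $h^2=12$, $h\eta=1$ and $\eta^2=0$.

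Near a divisor in $M\setminus\Xi$ with a triple point, choose a coordinate on $\Sigma$ at that point. After subtracting their mean, the three nearby points are the roots of a polynomial $\xi^3+a\xi+b$. As $H$ is very ample, $a$ and $b$ extend to coordinates $(a,b,s)$ on $M$. Here $R$ has coordinates $(u,s)$, where $u$ is the double root, and $a=-3u^2$, $b=2u^3$.

Choose a large integer $n$ with $n\equiv5\pmod 8$ and $59\mid n$, and general curves
\[
 U_+\in|nh-\eta|,\qquad U_-\in|nh+\eta|
\]
in these very ample systems on $R$. They avoid the preimage of $\Xi$ and meet the curve $u=0$ transversally. They are also embedded by $R\to M$. Indeed, away from $\Xi$, the identified pairs of points and the contracted tangent directions form families of dimension at most one, and containing a given one of them imposes two conditions. We regard $U_\pm$ as smooth curves in $M$ of degree $12n\mp1$.

For integers $N_1,N_2$, put
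\[
 \kappa_\pm=21n\mp1,\qquad
 e_\pm=2g(U_\pm)-2-(N_1+N_2-4)(12n\mp1),\qquad
 q_\pm=\tfrac{15}{8}\kappa_\pm-e_\pm .
\]
Then $q_+$ is an integer, and $12n-1$ is prime to $118$. We can therefore fix $N_1,N_2$ such that the sheaves $\mathcal I_{U_\pm}(N_i-1)$ are globally generated and
\begin{equation}\label{eq:q}
 q_\pm\geq140,\qquad q_+\equiv13\pmod{118}.
\end{equation}
Set $\eps_\pm=\mp5/(59q_\pm)$. These rational numbers have opposite signs, so there are positive integers $p_\pm$ with
\begin{equation}\label{eq:balance}
 p_+\eps_+(59n-7)+p_-\eps_-(59n+7)=0 .
\end{equation}

Let $\mathcal U\subset M\times\PP^1$ be the union of $p_+$ copies of $U_+$ and $p_-$ copies of $U_-$, lying over distinct points of $\PP^1$. The letter $U$ will denote a component of $\mathcal U$, and $\kappa_U,e_U,q_U,\eps_U$ the corresponding numbers. Put $N'=2n(p_++p_-)$. Let $Z\subset M\times\PP^1$ be the intersection of general divisors of bidegrees $(N_1,N')$ and $(N_2,N')$ containing $\mathcal U$, and let $\varphi:Z\to M$ be the projection.

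\begin{lem}\label{lem:Z}
The surface $Z$ is smooth and connected, and $\varphi(Z)\cap\Xi=\emptyset$. Moreover:
\begin{itemize}
\item[(1)] $\varphi^*B=\ell+\sum_UU$ is reduced, $\ell$ is irreducible, and $U^2=e_U$. The general point of each component corresponds to a divisor with one double point and three simple points.
\item[(2)] A point of $Z$ whose divisor has a triple point is of one of two kinds. An \emph{ordinary} point lies outside $\mathcal U$, and $(a,b)$ are coordinates there. A \emph{mixed} point lies on some $U$, and has coordinates $(u,w)$ with
\[
 U=\{w=0\},\qquad a\equiv-3u^2\pmod w,\qquad b=2u^3+w .
\]
\item[(3)] The meridians of all components of $\varphi^*B$ are conjugate in $\pi_1(Z\setminus\varphi^{-1}B)$, and they normally generate this group.
\end{itemize}
\end{lem}

\begin{proof}
The sheaf $\mathcal I_{\mathcal U}(N_i-1,N'-1)$ is globally generated, by Lagrange interpolation on $\PP^1$. Hence both linear systems embed the complement of $\mathcal U$. There we apply Bertini's theorem to $M\times\PP^1$, to $B\times\PP^1$ and to its strata. This gives all assertions before (3) outside $\mathcal U$.

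Along $U$, the two equations give general sections of globally generated twists of the conormal bundle, which has rank three. They are everywhere independent, so $Z$ is smooth, and adjunction gives $U^2=e_U$. At finitely many prescribed points of $U$, the tangent plane of $Z$ is a general plane containing the tangent line of $U$. Thus $Z$ is transverse to $B\times\PP^1$ at a general point of $U$, and $db\neq0$ on $Z$ at the points of $U$ considered in (2). There we extend the parameter $u$ from $U$ to $Z$ and put $w=b-2u^3$.

Finally, $(M\setminus B)\times\PP^1$ is disjoint from $\mathcal U$. Two applications of the Lefschetz theorem give $\pi_1(Z\setminus\varphi^{-1}B)\cong\pi_1(M\setminus B)$. By (1), every meridian maps to a meridian of $B$. Since $B$ is irreducible and $M$ is simply connected, (3) follows.
\end{proof}

\subsection{The ordered cover and the weights}

Let $Z'$ be the normalized blowup of $Z\times_{\Sigma^{(5)}}\Sigma^5$ along the subschemes $\{x_i=x_j=x_k\}$, which are pairwise disjoint. It has an action of $\mathfrak S_5$ and morphisms $\pi:Z'\to Z$ and $x_i:Z'\to\Sigma$. Denote the exceptional divisors by $\Delta_{ijk}$ and the Cartier divisor $\{x_i=x_j\}$ by $T_{ij}$, and put
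\[
 \Delta_{ij}=T_{ij}-\sum_k\Delta_{ijk}.
\]
From now on $S$ ranges over the subsets of $\{1,\dots,5\}$ with two or three elements. The effective divisors $\Delta_S$ and $\Delta_{S'}$ can meet only if $S$ and $S'$ are nested or are disjoint pairs.

We describe a component $C_0$ of $\Delta_{123}$. Let $\xi_1,\xi_2,\xi_3$ be the roots of $\xi^3+a\xi+b$. Over an ordinary point, the fiber product is the smooth surface $\sum\xi_i=0$, and $C_0$ is a line meeting each of $\Delta_{12},\Delta_{13},\Delta_{23}$ once. Over a mixed point, we eliminate $w=-\xi_1\xi_2\xi_3-2u^3$ and obtain the ordinary double point
\[
 \xi_1+\xi_2+\xi_3=0,\qquad
 \xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3=-3u^2+(\text{terms of order}\geq3).
\]
The maximal ideal is the integral closure of $(\xi_1,\xi_2,\xi_3)$, so $C_0$ is the exceptional conic, and $w$ vanishes on it to order three. The divisor $\Delta_{12}$ meets $C_0$ transversally at the two points $u=\pm\xi_1$. The branch through $u=\xi_1$ lies over $U$, and the other lies over $\ell$.

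For a component $\Gamma$ of $\varphi^*B$, let $\Gamma_{ij}$ be the part of $\Delta_{ij}$ over $\Gamma$. By Lemma~\ref{lem:Z}(1), $\Delta_{ij}=\sum_\Gamma\Gamma_{ij}$ is reduced, and distinct $\Delta_S$ have no common component. Let $U_{ijk}$ be the part of $\Delta_{ijk}$ over the mixed points of $U$. Then
\begin{equation}\label{eq:pullU}
 \pi^*\varphi^*B=2\sum\Delta_{ij}+6\sum\Delta_{ijk},\qquad
 \pi^*U=2\sum U_{ij}+3\sum U_{ijk}.
\end{equation}
On $U_{ij}$, the point $x_i=x_j$ is the marked point given by $U\subset R$. Hence $U_{12}\cap U_{34}=\emptyset$. So for fixed $U$ the divisors $U_{ij}$ are pairwise disjoint, and \eqref{eq:pullU} shows that they are $\QQ$-Cartier.

Put $d=14/59$ and define effective $\QQ$-Cartier $\QQ$-divisors
\[
 D_{ij}=d\Delta_{ij}+\sum_U\eps_UU_{ij},\qquad
 D_{ijk}=\tfrac32d\Delta_{ijk}+\tfrac34\sum_U\eps_UU_{ijk},\qquad
 G_{ij}=D_{ij}+\sum_kD_{ijk}.
\]
The divisor $T_{ij}-G_{ij}$ is effective and has the same support as $T_{ij}$. By \eqref{eq:pullU},
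\begin{equation}\label{eq:det}
 \sum D_{ij}+2\sum D_{ijk}=\tfrac12\pi^*\Bigl(d\,\varphi^*B+\sum_U\eps_UU\Bigr).
\end{equation}
Set $c_\ell=(1-d)/2$ and $c_U=(1-d-\eps_U)/2$, and let $m_\Gamma$ be the denominator of $c_\Gamma$. We have
\[
 c_\ell=\frac{45}{118},\qquad c_{U_+}=\frac{5(9q_++1)}{118\,q_+}.
\]
By \eqref{eq:q}, $118$ divides $9q_++1$. Thus $m_{U_+}$ divides $q_+$, and
\begin{equation}\label{eq:coprime}
 \gcd(m_\ell,m_{U_+})=1.
\end{equation}

\subsection{The simply connected surface and the Higgs bundle}

The next lemma is a known consequence of a construction of Kresch and Vistoli \cite{KV04}; compare \cite[Lemma~6]{HW26}.

\begin{lem}\label{lem:cover}
Let $\mathcal Z$ be a smooth connected proper Deligne--Mumford stack of dimension two with projective coarse space. Suppose that the stabilizers act faithfully on the fibers of a vector bundle $\mathcal W$. Then there is a finite morphism from a smooth projective surface to $\mathcal Z$ which induces an isomorphism of fundamental groups.
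\end{lem}

\begin{proof}
In $\PP((\OO\oplus\mathcal W)^{\oplus3})$, the points with nontrivial stabilizer have codimension at least three. Their complement is therefore a smooth variety with fundamental group $\pi_1(\mathcal Z)$. By the proof of \cite[Theorem~2.1]{KV04}, the coarse space of this projective bundle is projective, and a general complete intersection surface of large multidegree in it is finite over the coarse space of $\mathcal Z$. This surface lies in the above complement, and Bertini's and Lefschetz's theorems apply.
\end{proof}

Choose a resolution $\widetilde Z\to Z'/\mathfrak S_5$ which is an isomorphism over $Z\setminus\varphi^{-1}B$ and on which the preimage of $B$ has simple normal crossings. Form the root stack of $\widetilde Z$ with order $m_\Gamma$ along the strict transform of each $\Gamma$, and with sufficiently divisible orders along the exceptional curves of $\widetilde Z\to Z$. Its fundamental group is the quotient of $\pi_1(Z\setminus\varphi^{-1}B)$ by the corresponding powers of the meridians. By Lemma~\ref{lem:Z}(3) and \eqref{eq:coprime}, it is trivial. Lemma~\ref{lem:cover}, applied to the sum of the root line bundles, gives a \emph{simply connected} smooth projective surface $X$, finite over $\widetilde Z$.

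Let $\varpi:X'\to X$ be the normalization of $X$ in the $\mathfrak S_5$-cover induced by $Z'$. There is an equivariant morphism $\psi:X'\to Z'$, and we keep the notation $x_i,T_{ij},D_S,G_{ij}$ for pullbacks by $\psi$. The orders along the exceptional curves are chosen so that, at the prime divisors above them, $\varpi$ is unramified and the $D_S$ have integral coefficients.

Consider instead a prime divisor $\{t=0\}$ of $X$ dominating some $\Gamma$. Its ramification index $\nu$ is a multiple of $m_\Gamma$. At a general point above it exactly two sheets meet, say the first two. If $z_i$ is a coordinate of $x_i$, then $(z_1-z_2)^2$ is a unit times $t^\nu$. So $G_{12}$ has the local equation
\begin{equation}\label{eq:y}
 y=t^{-\nu c_\Gamma}(z_1-z_2),\qquad \nu c_\Gamma\in\mathbb Z_{>0}.
\end{equation}
Thus the $G_{ij}$ are integral Weil divisors on $X'$.

The line bundles $L_i=x_i^*L$ and $L_j$ are canonically identified on $T_{ij}$, hence on $G_{ij}$. We define reflexive sheaves
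\[
 E'=\Bigl\{(s_i)\in\bigoplus_{i=1}^5L_i\ \Bigm|\ s_i=s_j\text{ on }G_{ij}\text{ for all }i\neq j\Bigr\},
 \qquad E=(\varpi_*E')^{\mathfrak S_5}.
\]

\begin{prop}\label{prop:higgs}
The sheaf $E$ is locally free of rank five, and $\varpi^*E=E'$. Multiplication by $\omega_i=x_i^*\alpha$ on $L_i$ defines a nonzero Higgs field $\theta$ on $E$.
\end{prop}

\begin{proof}
A reflexive sheaf on a smooth surface is locally free, and the other assertions can be checked in codimension one. The equality $\varpi^*E=E'$ is clear where $\varpi$ is \'etale. In the situation of \eqref{eq:y}, the first two sheets contribute the basis $(1,1),(y,-y)$, which is invariant under their transposition. So the equality holds there too.

Regard the $\omega_i$ as rational sections of $\varpi^*\Omega_X^1$. Let $\{t=0\}$ be a prime divisor of $X$ below a component of $T_{ij}$, and measure orders by powers of $t$. The form $\omega_i-\omega_j$ is the differential of $\int_{x_j}^{x_i}\alpha$, which vanishes on $T_{ij}$. Differentiation lowers the order by at most one, while the order of $T_{ij}-G_{ij}$ is a positive integer. Hence $\omega_i-\omega_j$ is regular and vanishes on $G_{ij}$. The sum of the $\omega_i$ over a maximal set of colliding sheets is locally a holomorphic form on $X$, so each $\omega_i$ is regular.

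It follows that $(s_i)\mapsto(s_i\omega_i)$ maps $E'$ to $E'\otimes\varpi^*\Omega_X^1$. This map is equivariant and descends to $\theta$. It is generically diagonal, so $\theta\wedge\theta=0$. It is nonzero because the $x_i$ are nonconstant.
\end{proof}

\section{Degrees of invariant subbundles on curves}\label{sec:curves}

\subsection{The invariant subbundles}

Put $\eta_i=c_1(L_i)$. For $J\subset\{1,\dots,5\}$, let $\eta_J=\sum_{i\in J}\eta_i$ and $E_J=E'\cap\bigoplus_{i\in J}L_i$. The sheaves $E_J$ are preserved by $\varpi^*\theta$. At a point of $X'$, a \emph{cluster} is a maximal set of indices for which the points $x_i$ agree. Near that point, $E'$ and all $E_J$ split as direct sums over the clusters.

\begin{lem}\label{lem:subbundles}
The $D_S$ are Cartier on $X'$, each $E_J$ is a subbundle of $E'$, and
\[
 c_1(E_J)=\eta_J-\sum_S\min(|J\cap S|,|S|-1)\,D_S .
\]
\end{lem}

\begin{proof}
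We compute the vanishing divisor of $\det E_J\to\bigotimes_{i\in J}L_i$ one cluster at a time. For a cluster $\{1,2,3\}$, we may assume that the point lies on neither $D_{13}$ nor $D_{23}$. The map $s\mapsto(s_1,s_1-s_3,s_1-s_2)$ identifies the corresponding summand with $\OO\oplus\OO(-D_{123})\oplus\OO(-D_{123}-D_{12})$. As this is locally free, $D_{12}$ and $D_{123}$ have local equations $v$ and $y$. A basis is
\[
 (1,1,1),\qquad(0,0,y),\qquad(vy,0,0).
\]
The rank one sheaves $E_J$ are generated by $(vy,0,0)$, $(0,vy,0)$ and $(0,0,y)$, each of which has a unit coefficient in this basis. Those of rank two are the kernels of the surjections $s\mapsto s_i$, so they have determinant $vy^2$, as does the whole summand. For a cluster $\{1,2\}$, argue in the same way with the basis $(1,1),(v,0)$.
\end{proof}

Let $h=\sum\eta_i$, which is numerically the pullback of the hyperplane class of $M$. By the lemma, $c_1(E_J)-\frac{|J|}5c_1(E')$ is the pullback of the following class on $Z'$:
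\begin{equation}\label{eq:lambda}
 \lambda_J=\eta_J-\tfrac{|J|}5h-\sum_S\gamma_{J,S}D_S,\qquad
 \gamma_{J,S}=\min(|J\cap S|,|S|-1)-\tfrac{|J|}5(|S|-1).
\end{equation}
Let $\lambda_J^0$ be the class obtained by replacing $D_S$ with $D_S^0=\frac{|S|}2d\Delta_S$, that is, by setting $\eps_\pm=0$.

\begin{lem}\label{lem:estimate}
On $Z'$ there are numerical equivalences
\begin{align}
 \sum_{j\neq i}T_{ij}&\equiv7\eta_i+h,\label{eq:adjunction}\\
 \lambda_J^0&\equiv\frac2{59}\bigl(5\eta_J-|J|h\bigr)-\frac7{59}\sum_{S\not\subset J}|J\cap S|\,\Delta_S.\label{eq:lambda0}
\end{align}
Suppose that $J$ and its complement $J^c$ are nonempty. If an irreducible curve $C_0\subset Z'$ lies in no $\Delta_S$ for which $S$ meets both $J$ and $J^c$, then
\begin{equation}\label{eq:margin}
 \lambda_J^0\cdot C_0\leq-\tfrac3{118}\,h\cdot C_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $C\to Z'$ be a morphism from a smooth projective curve, and identify classes with their degrees on $C$. The graphs $\Phi_i\subset C\times\Sigma$ of the $x_i$ satisfy $\Phi_i\Phi_j=T_{ij}$ and $\Phi_i^2=-2\eta_i$. Their sum is pulled back from the universal divisor of class $\OO_M(1)\boxtimes H$. Hence $\Phi_i\cdot\sum_j\Phi_j=5\eta_i+h$, which gives \eqref{eq:adjunction}.

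The left side of \eqref{eq:adjunction} equals $\sum_{S\ni i}(|S|-1)\Delta_S$, so
\[
 7\Bigl(\eta_J-\tfrac{|J|}5h\Bigr)\equiv\sum_S(|S|-1)\Bigl(|J\cap S|-\tfrac{|J||S|}5\Bigr)\Delta_S .
\]
Substituting this in the definition of $\lambda_J^0$, with $1=\frac{10}{59}+7\cdot\frac7{59}$, gives \eqref{eq:lambda0}.

Now let $C$ be the normalization of $C_0$, and put
\[
 T=\sum_{i\in J,\,j\notin J}T_{ij}=\sum_S|J\cap S|\,|J^c\cap S|\,\Delta_S .
\]
The Castelnuovo--Severi inequality $(\sum_{i\in J}\Phi_i)^2\leq2|J|\eta_J$ gives
\[
 T\geq5\eta_J+|J|h-2|J|\eta_J=|J^c|\eta_J+|J|\eta_{J^c}.
\]
In particular $T\geq h$ and $T\geq5\eta_J-|J|h$. Since $|S|\leq3$, the assumption on $C_0$ shows that the sum in \eqref{eq:lambda0} is at least $T/2$. Therefore $\lambda_J^0\leq(\frac2{59}-\frac7{118})T\leq-\frac3{118}h$.
\end{proof}

\subsection{Curves over the discriminant}

Estimate \eqref{eq:margin} does not apply to $E_{\{1\}}$ on $\Delta_{12}$. The numerical choices in Section~\ref{sec:construction} were made to obtain the following equality.

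\begin{lem}\label{lem:discriminant}
Every irreducible component $C_0$ of $\Delta_{12}$ satisfies
\[
 \lambda_{\{1\}}\cdot C_0=0,\qquad|\lambda^0_{\{1\}}\cdot C_0|\leq\tfrac1{118}\,h\cdot C_0 .
\]
\end{lem}

\begin{proof}
The permutations of $\{3,4,5\}$ preserve these classes and act transitively on the components of each $\Gamma_{12}$. It is therefore enough to consider the cycles $[\Gamma]=\frac16\Gamma_{12}$, for which $\pi_*[\Gamma]=\Gamma$. Put $\eta_\Gamma=\eta_1\cdot[\Gamma]$ and $h_\Gamma=h\cdot[\Gamma]$. For a copy $U$ of $U_\pm$, these numbers are $n$ and $12n\mp1$.

We have $T_{12}\cdot[\Gamma]=-2\eta_\Gamma$. If $S$ contains $1$ but not $2$, then $\Delta_S$ is disjoint from $\Delta_{12}$. Thus \eqref{eq:adjunction} and \eqref{eq:lambda0} give
\begin{equation}\label{eq:onGamma}
 \sum_k\Delta_{12k}\cdot[\Gamma]=9\eta_\Gamma+h_\Gamma,\qquad
 \lambda^0_{\{1\}}\cdot[\Gamma]=\tfrac2{59}(12\eta_\Gamma-h_\Gamma).
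\end{equation}
For a copy of $U_\pm$, these are $\kappa_\pm$ and $\pm\frac2{59}$.

The lifts of the curves $\Gamma$ to $R\times\PP^1$ form a complete intersection whose pushforward to $R$ has class $(N_1+N_2)N'h$. Hence
\begin{equation}\label{eq:total}
 \sum_\Gamma\lambda^0_{\{1\}}\cdot[\Gamma]=0,\qquad\sum_\Gamma h_\Gamma=12(N_1+N_2)N'.
\end{equation}
It follows that $|\lambda^0_{\{1\}}\cdot[\ell]|\leq\frac2{59}(p_++p_-)$ and $h_\ell\geq4(p_++p_-)$. Since also $h_U\geq4$, the asserted inequality holds for all components.

By \eqref{eq:det}, on $\Delta_{12}$ we have $\lambda_{\{1\}}=\lambda^0_{\{1\}}+\sum_U\eps_U\beta_U$, where
\[
 \beta_U=-U_{12}-\tfrac34\sum_kU_{12k}+\tfrac1{10}\pi^*U .
\]
From \eqref{eq:pullU} we get $e_U=2U_{12}\cdot[U]+3\kappa_U$, and so
\[
 \beta_U\cdot[U]=\tfrac34\kappa_U-\tfrac25e_U=\tfrac25q_U .
\]
The components of $\mathcal U$ are disjoint. Hence $\lambda_{\{1\}}\cdot[U]=\pm\frac2{59}+\frac25\eps_\pm q_\pm=0$.

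To treat $\ell$, we intersect with $\sum_\Gamma[\Gamma]=\frac16\Delta_{12}$. We have
\[
 U_{12}\cdot\tfrac16\Delta_{12}=-2\eta_U-\kappa_U,\qquad
 \sum_kU_{12k}\cdot\tfrac16\Delta_{12}=2\kappa_U,\qquad
 \pi^*U\cdot\tfrac16\Delta_{12}=12h_U .
\]
The first number is $\Delta_{12}\cdot[U]$. The second equality holds because each conic in $U_{12k}$ meets $\Delta_{12}$ twice and $U_{12}$ once. The third number is $U\cdot\varphi^*B$. Consequently
\[
 \beta_U\cdot\tfrac16\Delta_{12}=\frac{7h_U-25\eta_U}{10}=\frac{59n\mp7}{10}.
\]
By \eqref{eq:balance} and \eqref{eq:total}, $\lambda_{\{1\}}\cdot\Delta_{12}=0$. Thus $\lambda_{\{1\}}\cdot[\ell]=0$ as well.
\end{proof}

\subsection{The exceptional curves}

\begin{lem}\label{lem:exceptional}
Let $f:C\to X'$ be a morphism from a smooth projective curve such that $C_0=\psi f(C)$ is a component of some $\Delta_{ijk}$. Then the vector bundle $f^*E'$ is semistable.
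\end{lem}

\begin{proof}
We may assume that $C_0\subset\Delta_{123}$ and, after a finite cover, that $C\to C_0$ is Galois of degree $m$. The divisors $D_{12},D_{13},D_{23}$ have the same degree $\delta$ on $C_0$. It equals $d$ over an ordinary point and $2d+\eps_U$ over a mixed point, so $0<\delta<2/3$. By \eqref{eq:det}, $D_{123}\cdot C_0=-\frac32\delta$.

Let $\Lambda=\{s\in\mathbb C^3\mid\sum s_i=0\}$. Trivializing $L$ near the constant points $x_i(C_0)$ gives
\[
 f^*E'\cong\OO_C^{3}\oplus V(-f^*D_{123}),\qquad
 V=\{s\in\Lambda\otimes\OO_C\mid s_i=s_j\text{ on }f^*D_{ij}\}.
\]
The bundle $V$ has slope $-\frac32m\delta$, so both summands have degree zero. Suppose that $V$ is unstable. Its maximal destabilizing line is Galois invariant, so its saturation in $\Lambda\otimes\OO_C$ is pulled back from a line subbundle on $C_0$. If this subbundle is nonconstant, the line has degree at most $-m$. If it is constant, at least two of the forms $s_i-s_j$ are nonzero on it, and the line has degree at most $-2m\delta$. Both bounds are below the slope of $V$, a contradiction.
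\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{prop}\label{prop:degrees}
Let $C_0\subset Z'$ be an irreducible curve.
\begin{itemize}
\item[(1)] If $C_0$ lies in no $\Delta_S$, then $\lambda_J\cdot C_0\leq0$ for all $J$.
\item[(2)] If $C_0\subset\Delta_{12}$, then $\lambda_J\cdot C_0\leq0$ for all $J$ containing $1$.
\end{itemize}
\end{prop}

\begin{proof}
We identify classes with their degrees on $C_0$, and may assume that $J$ and $J^c$ are nonempty. By \eqref{eq:q}, $\eps=\max|\eps_\pm|$ satisfies $28\eps\leq1/59$. We have $|\gamma_{J,S}|\leq2$, and $|D_S-D_S^0|\leq\eps\Delta_S$ whenever $C_0\not\subset\Delta_S$. Also $\sum_{i<j}T_{ij}=6h$ by \eqref{eq:adjunction}.

In case (1), $\sum_S\Delta_S\leq6h$, so \eqref{eq:margin} gives $\lambda_J\leq(-\frac3{118}+12\eps)h\leq0$.

In case (2), Lemma~\ref{lem:discriminant} settles $J=\{1\}$. For the other $J$, it gives $\lambda_J=\lambda_J-\tau\lambda_{\{1\}}$ with $\tau=(5-|J|)/4\in[0,1]$. The coefficient of $D_{12}$ in this combination is zero, by \eqref{eq:lambda}. Moreover
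\[
 \sum_{S\neq\{1,2\}}\Delta_S\leq6h-T_{12}=6h+2\eta_1\leq7h,
\]
and hence
\[
 \lambda_J\leq\lambda_J^0-\tau\lambda^0_{\{1\}}+28\eps h .
\]
If $2\in J$, then \eqref{eq:margin} applies to $J$. If $2\notin J$, it applies to $J\setminus\{1\}$, and $\lambda_J^0=\lambda^0_{J\setminus\{1\}}+\lambda^0_{\{1\}}$ on $C_0$. This is because every $S$ with $\Delta_S\cap C_0\neq\emptyset$ contains both or neither of $1$ and $2$. In either case, Lemma~\ref{lem:discriminant} yields
\[
 \lambda_J\leq\bigl(-\tfrac3{118}+\tfrac1{118}+\tfrac1{59}\bigr)h=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:semistable}
The Higgs bundle of Proposition~\ref{prop:higgs} is curve semistable.
\end{prop}

\begin{proof}
An unstable Higgs bundle on a curve stays unstable on a finite cover. So it is enough to consider morphisms $f:C\to X'$. If $\psi f$ is constant, Lemma~\ref{lem:subbundles} shows that $f^*E'$ is an iterated extension of line bundles of degree zero, and hence semistable. By Lemma~\ref{lem:exceptional} and symmetry, we may now assume that $C_0=\psi f(C)$ is as in (1) or (2) of Proposition~\ref{prop:degrees}. Put $J_0=\emptyset$ or $J_0=\{1\}$, respectively.

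In the second case, $f^*E_{J_0}$ is an invariant line subbundle with the same slope as $f^*E'$, by Lemma~\ref{lem:discriminant}. In both cases, it therefore suffices to prove that $F=f^*(E'/E_{J_0})$ is a semistable Higgs bundle. For $J\supset J_0$, write $F_J=f^*(E_J/E_{J_0})$. By Proposition~\ref{prop:degrees}, none of these subbundles destabilizes $F$.

The maps $x_i:C\to\Sigma$ with $i\notin J_0$ are pairwise distinct. So the generic fiber of $F$ is the direct sum of the lines $F_{J_0\cup\{i\}}$, on which the Higgs field acts by $x_i^*\alpha$.

Suppose that two of these forms, $x_i^*\alpha$ and $x_j^*\alpha$, are equal. The invariant form on $\mathrm{Jac}(\Sigma)$ corresponding to $\alpha$ then vanishes on the image of the homomorphism $\mathrm{Jac}(C)\to\mathrm{Jac}(\Sigma)$ induced by $x_i-x_j$. As $\mathrm{Jac}(\Sigma)$ is simple, $x_i-x_j$ is constant, and it is nonzero. The difference map $\Sigma^2\to\mathrm{Jac}(\Sigma)$ has finite fibers away from zero, so $x_i$ and $x_j$ are both constant.

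Let $I$ be the set of $i\notin J_0$ for which $x_i$ is constant. The remaining eigenvalues are nonzero and pairwise distinct. Hence a saturated Higgs subsheaf $Q\subset F$ satisfies $F_{J_1}\subset Q\subset F_{J_1\cup I}$ for some $J_1\supset J_0$ disjoint from $I$. No two indices of $I$ lie in the same cluster at any point of $C$, so
\[
 F_{J_1\cup I}/F_{J_1}=\bigoplus_{i\in I}F_{J_1\cup\{i\}}/F_{J_1}.
\]
The subsheaf $Q/F_{J_1}$ projects injectively to a partial sum of the same rank. Thus $\deg Q\leq\deg F_J$ for some $F_J$ of the same rank as $Q$, and $Q$ does not destabilize $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The gerbe of fifth roots of $\det E$ over the simply connected surface $X$ has finite fundamental group. Apply Lemma~\ref{lem:cover} to it and pass to the universal cover. This replaces $X$ by a simply connected finite cover on which $\det E$ has a fifth root. After twisting, $\det E\cong\OO_X$. Pullback and twisting preserve curve semistability, so (1) follows from Proposition~\ref{prop:semistable}, and $\theta$ remains nonzero.

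By restriction to general ample curves, $\EE$ is semistable for every polarization. The Bogomolov inequality for Higgs bundles \cite{Lan15} gives $\int_Xc_2(E)\geq0$. Semistable Higgs bundles with vanishing rational Chern classes are equivalent to local systems \cite[Corollary~3.10]{Sim92}. So if $\int_Xc_2(E)=0$, then $\EE$ would be trivial, contrary to $\theta\neq0$.
\end{proof}

\begin{cor}\label{cor:groups}
Every smooth projective variety $W$ of dimension at least two has a finite cover $W'\to W$, with $W'$ smooth and $\pi_1(W')\cong\pi_1(W)$, on which the curve semistability conjecture fails in every rank $r\geq5$.
\end{cor}

\begin{proof}
Let $W'\subset X\times W$ be a general complete intersection of two hypersurfaces of large degrees. It is finite over $W$ by \cite[Lemma~3.1]{KV04}, and the Lefschetz theorem gives its fundamental group. The pullback of $\EE\oplus(\OO_X,0)^{\oplus(r-5)}$ is curve semistable with trivial determinant. Its second Chern class is a positive multiple of the restriction of $[\mathrm{pt}\times W]$, which has positive degree.
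\end{proof}

\section{Higher Chern classes}\label{sec:chern}

\subsection{Vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:chern}(1)]
We may assume that $\theta$ is trace-free. Put $\rho=\rho(\EE)$ and $N=\dim X$. Resolving the rational section of the Grassmann bundle defined by the image of $\theta:T_X\to\End(E)$, we may replace $X$ by a smooth birational model on which this image lies in a subbundle $\mathcal A\subset\End(E)$ of rank $\rho$. This changes neither $\kappa_\sigma(K_X)$ nor the vanishing of $P(E)$. By continuity, the fibers of $\mathcal A$ consist of commuting trace-free endomorphisms. Schur's bound for commuting matrices gives $\rho\leq r^2/4$.

For every $f:C\to X$, the Higgs bundle $\End(f^*\EE)$ is semistable of degree zero \cite[Corollary~3.8]{Sim92}. Its Higgs field is the commutator with $f^*\theta$, which annihilates $f^*\mathcal A$. So every subsheaf of $f^*\mathcal A$ has nonpositive degree. Thus $\mathcal A^*$ and $\mathcal L=\det\mathcal A^*$ are nef. Dualizing $T_X\to\mathcal A$ gives injections $\mathcal A^*\to\Omega^1_X$ and $\mathcal L\to\Omega_X^\rho$.

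We claim that the numerical dimension $\nu(\mathcal L)$ is less than $k$. If $\rho<N$, let $Y$ be a general complete intersection of dimension $\rho+1$. The map $\mathcal L|_Y\to\Omega_Y^\rho$ is nonzero, and a line subsheaf of $\Omega_Y^\rho$ has Iitaka dimension at most $\rho$ \cite{Bog79}. So the nef bundle $\mathcal L|_Y$ is not big. Hence $\nu(\mathcal L)\leq\rho$, which is also clear if $\rho=N$. If $K_X$ is pseudoeffective, then so is the determinant of every torsion-free quotient of $\Omega_X^1$ \cite[Theorem~1.2]{CP19}. In this case $K_X-\mathcal L$ is pseudoeffective, and $\nu(\mathcal L)\leq\kappa_\sigma(K_X)$ by \cite[Proposition~V.2.7]{Nak04}. This proves the claim under each hypothesis.

Let $F_i$ be the Harder--Narasimhan filtration of the vector bundle $f^*E$, with slopes $\mu_1>\mu_2>\cdots$. A proper nonzero step cannot be Higgs invariant, so the map $f^*\mathcal A\otimes F_i\to f^*E/F_i$ is nonzero. Therefore
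\[
 \mu_i-\mu_{i+1}\leq-\mu_{\min}(f^*\mathcal A)\leq\deg f^*\mathcal L .
\]
Pass to a smooth finite cover on which $\det E$ has an $r$th root. The last inequality shows that
\[
 W=E\otimes(\det E)^{-1/r}\otimes\mathcal L^{r}
\]
is nef, and $c_1(W)=r^2c_1(\mathcal L)$.

Let $s_j$ be the complete symmetric polynomial of degree $j$ in the Chern roots of $W$, and let $s$ be a monomial of degree $k$ in the $s_j$. By Pieri's rule, $s$ and $c_1(W)^k-s$ are nonnegative combinations of Schur classes. Schur classes of a nef bundle have nonnegative degree with respect to an ample class $\omega$ \cite[Theorem~2.5]{DPS94}. So
\[
 0\leq s\cdot\omega^{N-k}\leq c_1(W)^k\cdot\omega^{N-k}=0 .
\]
On the other hand, $s$ is the pushforward of a product of nef tautological classes on a fiber product of copies of $\PP(W)$. It is therefore a limit of classes of effective $\QQ$-cycles. Their volumes tend to zero, so $s=0$ in $H^{2k}(X,\mathbb R)$. Finally, $P(E)=P(W)$ is a linear combination of such monomials.
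\end{proof}

\subsection{Nonvanishing}

\begin{prop}\label{prop:product}
Let $X=C_1\times\dots\times C_k$, with $k\geq2$ and all genera at least two. Then $X$ carries a curve semistable Higgs bundle with trivial determinant and $\ch_k\neq0$.
\end{prop}

\begin{proof}
Let $A$ be an elliptic curve with origin $o$, and put $m=2k(k-1)$. Choose general sections $s_0,s_1,s_2$ of $\OO_A(mo)$. Then $p=(s_0:s_1):A\to\PP^1$ has degree $m$, and $s_2$ separates the points of a general fiber. Let $\mathcal P_0$ be the Poincar\'e bundle on $A^2$, let $\mathcal P=\bigotimes_{i<j}\mathrm{pr}_{ij}^*\mathcal P_0$ on $A^k$, and set
\[
 F=(p^{\times k})_*\mathcal P\otimes\OO(1,\dots,1).
\]
By Grothendieck--Riemann--Roch, $\ch(F)=(p^{\times k})_*e^{c_1(\mathcal P)}$. The class $c_1(\mathcal P)$ is a sum of K\"unneth components of type $H^1\otimes H^1$, so $\det F$ is trivial. Also $\int\ch_k(F)=\chi(\mathcal P)$ is the determinant of the matrix with zeros on the diagonal and ones elsewhere, which is $(-1)^{k-1}(k-1)\neq0$.

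A canonical pencil on $C_i$ gives a finite map $\phi_i:C_i\to\PP^1$ with $\phi_i^*\OO(1)\subset K_{C_i}$. Let $E=(\prod\phi_i)^*F$. Multiplication by $s_2$ on the $i$th factor defines $\theta_i:E\to E\otimes\mathrm{pr}_i^*K_{C_i}$, and these fields commute. The section $s_2$ also defines a holomorphic one form $\sigma_i$ on the normalization of $C_i\times_{\PP^1}A$. Choose $\tau_1,\dots,\tau_k\in\mathbb C$ linearly independent over the countable field generated by the periods of all the $\sigma_i$, and put $\theta=\sum\tau_i\theta_i$.

Let $f=(f_i):C\to X$. We show that $f^*(E,\theta)$ has no Higgs subsheaf of positive degree. Let $I$ be the set of $i$ for which $f_i$ is nonconstant; we may assume $I\neq\emptyset$. For $i\notin I$, filter the structure sheaf of the fiber of $p$ over $\phi_if_i(C)$ by ideals with quotients of length one. This filters $f^*(E,\theta)$ by Higgs subbundles. The graded pieces come from the same construction on the factors in $I$, with $\mathcal P$ replaced by a line bundle $\mathcal P'$ numerically equivalent to $\bigotimes_{i<j,\ i,j\in I}\mathrm{pr}_{ij}^*\mathcal P_0$. It suffices to treat one such piece.

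After a finite cover of $C$, the curve $C\times_{\PP^1}A\subset C\times A$ associated to $i\in I$ is the union of the graphs of $m$ distinct maps $x_{i,a}:C\to A$. They have a common degree $e_i$, and $\sum_ax_{i,a}=0$. The generic fiber of our Higgs bundle is a sum of eigenlines indexed by $\mathbf a\in\{1,\dots,m\}^I$. The eigenvalues are $\sum_i\tau_i\sigma_{i,a_i}$, where $\sigma_{i,a}$ is the pullback of $\sigma_i$ by $(f_i,x_{i,a})$. Comparing periods shows that they are pairwise distinct. Thus the saturated Higgs subsheaves correspond to subsets $J\subset\{1,\dots,m\}^I$.

Put $V_i=(\phi_if_i)^*(p_*\OO_A\otimes\OO(1))$ and $V=\bigotimes_{i\in I}V_i$, and let $V_J\subset V$ be the subbundle corresponding to $J$. Twisting by $\mathcal P'$ on the spectral curve shows that the degree to be bounded is
\begin{equation}\label{eq:twist}
 \deg V_J+\sum_{i<j}\ \sum_{\mathbf a\in J}2\langle x_{i,a_i},x_{j,a_j}\rangle .
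\end{equation}
Here $2\langle x,y\rangle=\deg(x+y)-\deg x-\deg y$ is the positive semidefinite bilinear form on maps $C\to A$.

Since $\omega_{A/\PP^1}\cong p^*\OO(2)$, each $V_i$ has a nondegenerate pairing for which its $m$ generic coordinate lines are orthogonal. Split the $m$ graphs into a sum $\Phi$ of $t$ graphs and the sum $\Phi'$ of the others. Then $\Phi(\Phi+\Phi')=2tme_i$, and $\Phi^2\leq2t^2e_i$ by the Castelnuovo--Severi inequality. The corresponding subbundle of $V_i$ is the pushforward of $\OO_\Phi(-\Phi')$ twisted by $(\phi_if_i)^*\OO(1)$. Its degree is
\begin{equation}\label{eq:onefactor}
 tme_i-\tfrac12\Phi^2-\Phi\Phi'\leq-t(m-t)e_i .
\end{equation}

Fix $i\in I$. For $\mathbf b\in\{1,\dots,m\}^{I\setminus\{i\}}$, let $t_{\mathbf b}$ be the number of elements of $J$ over $\mathbf b$, and put $w_i=e_i\sum_{\mathbf b}t_{\mathbf b}(m-t_{\mathbf b})$. Filter $\bigotimes_{j\neq i}V_j$ by a full flag of coordinate subbundles, with quotients $Q_{\mathbf b}$. By \eqref{eq:onefactor},
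\[
 \deg V_J\leq-w_i+\sum_{\mathbf b}t_{\mathbf b}\deg Q_{\mathbf b},\qquad
 \deg V_{J^c}\leq-w_i+\sum_{\mathbf b}(m-t_{\mathbf b})\deg Q_{\mathbf b}.
\]
We have $\sum\deg Q_{\mathbf b}=0$. Also $V_{J^c}\cong(V/V_J)^*$ has the same degree as $V_J$. Adding the two inequalities gives $\deg V_J\leq-w_i$.

Finally, consider a pair $i,j$ in \eqref{eq:twist}, named so that $e_i\geq e_j$. Since $\sum_ax_{i,a}=0$, the sum over a slice of $J$ in the $i$th direction is the negative of the sum over its complement. By the Cauchy--Schwarz inequality, this pair contributes at most
\[
 2e_i\sum_{\mathbf b}\min(t_{\mathbf b},m-t_{\mathbf b})\leq\frac4m\,w_i .
\]
Hence \eqref{eq:twist} is at most $\bigl(-1+\frac4m\binom k2\bigr)\max_iw_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chern}(2)]
Write $P$ as a polynomial in $\ch_2,\ch_3,\dots$, and choose a monomial $\ch_{k_1}\cdots\ch_{k_l}$ occurring in it. Divide the $k$ curves into groups of sizes $k_1,\dots,k_l$. Let $\EE_s$ be the pullback to $X$ of the Higgs bundle of Proposition~\ref{prop:product} for the $s$th group. For positive integers $t_s$, the sum $\EE=\bigoplus\EE_s^{\oplus t_s}$ is curve semistable with trivial determinant, and $\ch_j(E)=\sum_st_s\ch_j(E_s)$.

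Thus $\int_XP(E)$ is a polynomial in the $t_s$. Since $\ch_j(E_s)=0$ for $j>k_s$, only the chosen monomial contributes to the coefficient of $t_1\cdots t_l$. This coefficient is a nonzero multiple of $\int_X\prod_s\ch_{k_s}(E_s)\neq0$. So $P(E)\neq0$ for suitable $t_s$.
\end{proof}

\end{document}
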